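\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\pa{\partial}
\newcommand\dbar{\bar{\partial}}
\newcommand\bbC{\mathbb C}
\newcommand\spnc{\operatorname{Spin}_{\mathbb C}}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\ha{\frac12}
\newcommand\ev{\mathrm e}
\newcommand\od{\mathrm o}
\newcommand\Id{\operatorname{Id}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rind}{R-Ind}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sig}{sig}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
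\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{$\spnc$ Dirac operators on weakly pseudoconvex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Epstein used the Szeg\H o projector to modify the $\dbar$-Neumann condition
for the $\spnc$ Dirac operator on a strictly pseudoconvex manifold, and
obtained index, Agranovich-Dynin and gluing formul\ae. We remove the
assumption on the Levi form. On any smoothly bounded compact domain in a
complex manifold the modified problem is self adjoint. We determine when it is
Fredholm and compute its index. It is subelliptic if and only if the boundary
is pseudoconvex and of finite type, and then all three formul\ae\ hold. They
hold for every pseudoconvex boundary after twisting by a high power of a
positive line bundle. The twist cannot be omitted: on sufficiently wound worm
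domains the problem is not Fredholm. We also prove Bojarski's formula for every
self adjoint boundary condition with compact resolvent, and the
Atiyah-Weinstein formula for pseudoconvex surfaces of finite type.
\end{abstract}

\section*{Introduction}

Let $X_+$ be a compact domain with smooth boundary $Y$ in a Hermitian complex
manifold of dimension $n\geq2$, let $\rho$ be a defining function, and let $V$
be a Hermitian holomorphic vector bundle. The Dirac operator
$\eth=\dbar+\dbar^*$ acts on $V$-valued $(0,*)$-forms
$\sigma=\sum\sigma^q$. Let $\cS$ be the orthogonal projector of $L^2(Y;V)$ onto
the boundary values of holomorphic sections. The boundary condition $\cR_+$ of
Epstein~\cite{E1} reads
\[
\cS(\sigma^0|_Y)=0,\qquad(\Id-\cS)(\dbar\rho\rfloor\sigma^1|_Y)=0,\qquad
\dbar\rho\rfloor\sigma^q|_Y=0\ \text{ for }q\geq2.
\]
We write $\cR_+'$ when $\cS$ is replaced by another projector $\cS'$. For a
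K\"ahler metric and a strictly pseudoconvex boundary, the main results
of~\cite{E1} are
\begin{align}
\Ind(\eth_+^{\ev},\cR_+^{\ev})&=\chi'(X_+):=
\sum_{q=1}^n(-1)^q\dim H^{0,q}(X_+;V),\label{F1}\\
\Ind(\eth_+^{\ev},\cR_+^{\prime\ev})&=\Ind(\eth_+^{\ev},\cR_+^{\ev})
+\Rind(\cS,\cS'),\label{F2}\\
\Ind(\eth_X^{\ev})&=\Ind(\eth_+^{\ev},\cR_+^{\ev})
+\Ind(\eth_-^{\ev},\Id-\cR_+^{\ev}).\label{F3}
\end{align}
Here $\Rind(\cS,\cS')$ is the index of $\cS':\Im\cS\to\Im\cS'$, and
in~\eqref{F3} the hypersurface $Y$ divides a closed manifold $X$ into $X_+$
and $X_-$. (Our $\cS$ is called $\widehat{\cS}$ in~\cite{E1}. The projector onto
$\ker\dbar_b$ used there is one choice of $\cS'$.)

The estimates behind these formul\ae\ are proved in~\cite{E2}.
In~\cite{E3,E4} Epstein extended the theory to $\spnc$-manifolds that are
almost complex near a contact boundary, and proved the Atiyah-Weinstein
conjecture. A second proof of that conjecture is given in~\cite{BLTW}. These
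papers rely on the Heisenberg or the Toeplitz calculus, and so need a
nondegenerate Levi form. General boundary conditions for Dirac operators are
described by B\"ar and Ballmann~\cite{BB1,BB2}, whose splitting theorem covers
the elliptic ones. Bandara, Goffeng and Saratchandran~\cite{BGS} give an
abstract Fredholm criterion, and Fries~\cite{Fr} sketches an approach to
splitting theorems for general boundary conditions by excision. We know of no
earlier treatment of \eqref{F1}--\eqref{F3} for degenerate Levi forms.

We prove the following results. None of them requires a K\"ahler metric.
\begin{enumerate}
\item For \emph{every} smooth boundary, $(\eth_+,\cR_+)$ is self adjoint. It is
Fredholm exactly when the $L^2$-cohomology is finite dimensional in positive
degrees and a certain pairing $\cT$ of holomorphic sections is Fredholm. The
index is then $\chi'(X_+)+\dim\ker\cT$ (Theorem~\ref{t.any}).
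\item The problem is subelliptic if and only if $Y$ is pseudoconvex and of
finite type, and its gain is exactly that of the $\dbar$-Neumann problem. In
this case, and more generally when the resolvent is compact,
\eqref{F1}--\eqref{F3} hold (Theorem~\ref{t.ft}).
\item If $Y$ is merely pseudoconvex and $L$ is a line bundle that is positive
near $Y$, then \eqref{F1}--\eqref{F3} hold for $V\otimes L^k$ with $k$ large
(Theorem~\ref{t.twist}). This covers all smooth pseudoconvex domains in Stein
or projective manifolds.
\item Pseudoconvexity alone is not enough. There are smooth bounded
pseudoconvex domains in Euclidean $\bbC^2$ on which $(\eth_+,\cR_+)$ is not
Fredholm (Theorem~\ref{t.worm}).
\item The gluing formula holds for every Dirac operator and every self adjoint
graded boundary condition with compact resolvent (Theorem~\ref{t.glue}).
\item Two pseudoconvex surfaces of finite type that induce the same oriented
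plane field on a common boundary have a finite relative index, and it is given
by the Atiyah-Weinstein formula (Theorem~\ref{t.AW}).
\end{enumerate}
In place of a symbolic calculus we use a commutator argument, of the kind
introduced by Kohn and Nirenberg~\cite{KN} and used with weights by
Kohn~\cite{Ko}. It does not depend on integrability, so we carry it out on
$\spnc$-manifolds.

Sections~\ref{s.pre} and~\ref{s.est} contain the analytic preliminaries.
Section~\ref{s.any} treats arbitrary boundaries. The Agranovich-Dynin formula
is proved in Section~\ref{s.AD} and the gluing formul\ae\ in
Section~\ref{s.glue}. In Section~\ref{s.geo} we apply them to weakly
pseudoconvex manifolds. Section~\ref{s.worm} gives the counterexample, and
Section~\ref{s.AW} the relative index formula for surfaces.

\section{Some analytic preliminaries}\label{s.pre}

Let $X_+$ be a compact connected $\spnc$-manifold of dimension $2n\geq4$ with
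boundary $Y\neq\emptyset$. We assume that the $\spnc$-structure comes from an
almost complex structure near $Y$. Spinors are twisted by a Hermitian bundle
$V$, so near $Y$ they are $V$-valued $(0,*)$-forms. Let $\eth$ be a formally self
adjoint, parity reversing Dirac operator, with the same principal symbol as
$\dbar+\dbar^*$ near $Y$. The setting of the Introduction, with
$\eth=\dbar+\dbar^*$, is called the \emph{integrable case}. In that case
$H^{0,q}(X_+;V)$ means the cohomology of the maximal $L^2$-extension of $\dbar$.

Let $t=-\rho$ be the distance to $Y$, scaled so that $|\dbar\rho|=1$. On a fixed
collar a spinor is uniquely of the form $\sigma=\alpha+\dbar\rho\wedge\beta$,
where $\alpha,\beta$ lie in the kernel of $\dbar\rho\rfloor$. The boundary values
of $\alpha$ and $\beta$ are denoted $\sigma_b$ and $\sigma_\nu$. We put
$\tau\sigma=\sigma^0|_Y$.

Choose a unitary, degree preserving connection on the kernel of
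$\dbar\rho\rfloor$. Parallel transport and multiplication by a half density
identify $L^2$-spinors on the collar, unitarily, with $L^2(Y)$-valued functions
of $t$. Then
\[
\eth=\gamma\pa_t+P_t,\qquad\gamma(\alpha,\beta)=(\beta,-\alpha),
\]
where $P_t$ is a first order operator on $Y$. The operator
$\Lambda=(1+\nabla^*\nabla)^{1/2}$ on $Y$ commutes with $\gamma$ and preserves
degrees. We write $|f|_s=\|\Lambda^sf\|_{L^2(Y)}$, and $\|\cdot\|$ for the norm of
$L^2(X_+)$. Fix a cutoff $0\leq\zeta(t)\leq1$, supported in the collar and equal
to $1$ near $Y$.

Let $\cD=\{\sigma\in L^2:\eth\sigma\in L^2\}$, with
$\|\sigma\|_{\cD}^2=\|\sigma\|^2+\|\eth\sigma\|^2$. Let $D_Y$ be a self adjoint,
parity preserving differential operator with the principal symbol of
$\gamma^{-1}P_0$. Let $\Pi_+$ and $\Pi_-$ be its spectral projectors for
$[0,\infty)$ and $(-\infty,0)$, and set
\[
\check H_\pm=\Pi_\pm H^{-\ha}(Y)\oplus\Pi_\mp H^{\ha}(Y).
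\]
These two spaces are dual under the $L^2$-pairing, and $\gamma$ interchanges
them. We use the following facts from~\cite[Section 3]{BB2}.
\begin{itemize}
\item Smooth spinors are dense in $\cD$. The trace maps $\cD$ onto $\check H_+$,
with kernel $H^1_0$. An element of $\cD$ is in $H^1$ if and only if its trace is
in $H^{\ha}$.
\item The closed realizations $\eth_B$ correspond to the closed subspaces
$B\subset\check H_+$. The adjoint of $\eth_B$ corresponds to $\gamma B^\perp$,
where $B^\perp\subset\check H_-$ is the annihilator of $B$.
\item For $\sigma\in\cD$ and $u\in H^1$ we have Green's formula
\begin{equation}\label{green}
\langle\eth u,\sigma\rangle-\langle u,\eth\sigma\rangle=
\langle u_b,\sigma_\nu\rangle_Y-\langle u_\nu,\sigma_b\rangle_Y.
\end{equation}
\end{itemize}
In particular, multiplication by a smooth function vanishing on $Y$ is bounded
from $\cD$ to $H^1_0$.

\begin{lemma}\label{l.trace}
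For $\sigma\in\cD$, let $\sigma'$ denote either $\sigma$ or its component of some
fixed degree.
\begin{enumerate}
\item[(a)] For $0\leq s\leq1$ the conditions $\zeta\sigma'\in H^s$,
$\zeta\Lambda^s\sigma'\in L^2$ and $\sigma'|_Y\in H^{s-\ha}$ are equivalent.
Moreover $|\sigma'|_{\ha}\leq2\|\zeta\Lambda\sigma'\|+C\|\sigma\|_{\cD}$.
\item[(b)] If $\sigma_j\to0$ weakly in $\cD$, then $\sigma_j\to0$ in $L^2$ away
from $Y$, and $\sqrt2\,\|\zeta\sigma_j'\|-|\sigma_j'|_{-\ha}\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f=\sigma|_Y$. By~\cite[Lemma 5.5]{BB1}, the map
$\sigma\mapsto\sigma-\zeta e^{-t|D_Y|}f$ is bounded from $\cD$ to $H^1_0$. The
difference $y=e^{-t\Lambda}f-e^{-t|D_Y|}f$ satisfies $y(0)=0$ and
$(\pa_t+\Lambda)y=(|D_Y|-\Lambda)e^{-t|D_Y|}f$. Since $|D_Y|-\Lambda$ has order
zero, we get $\|y\|_{H^1}\leq C|f|_{-\ha}$. Hence
\begin{equation}\label{dec}
\|\sigma-\zeta e^{-t\Lambda}f\|_{H^1}\leq C\|\sigma\|_{\cD}.
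\end{equation}
The operator $e^{-t\Lambda}$ preserves degrees. For $\zeta e^{-t\Lambda}f$ the
assertions follow from the spectral theorem, interpolation between $s=0$ and
$s=1$, and $\int\zeta^4e^{-2t\lambda}dt=(2\lambda)^{-1}+O(\lambda^{-\infty})$. The
remainder is controlled by~\eqref{dec} and Rellich's lemma.
\end{proof}

For $0<\eta\leq1$ put
\[
Q=(1+\eta\Lambda)^{-1},\qquad M=\zeta\Lambda Q.
\]
The operator $M$ is bounded and self adjoint on $L^2$, with $\|\eta M\|\leq1$.
All constants below are independent of $\eta$. We have
$\|M\sigma\|_{H^{-1}}\leq C\|\sigma\|$, and $\|M\sigma\|$ increases to
$\|\zeta\Lambda\sigma\|$ as $\eta\to0$. The spectral theorem gives
\begin{equation}\label{int}
\int_0^1\eta^{1-2s}\|M\sigma\|^2d\eta\asymp\|\zeta\Lambda^s\sigma\|^2,
\qquad0<s<1.
\end{equation}

As $\Lambda$ has scalar principal symbol, $[P_t,\Lambda]$ has order one. Let
$c-1$ be the maximum norm of its principal symbol on unit covectors over the
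support of $\zeta$. Then
\begin{equation}\label{c}
|[P_t,\Lambda]f|_0\leq c|f|_1+C|f|_0.
\end{equation}
\emph{The constant $c$ does not change when $V$ is tensored with a Hermitian
line bundle with connection.} Indeed, in a local unitary frame this changes
$P_t$ by an operator of order zero, and $\Lambda$ by an operator of order zero
with scalar principal symbol.

From $[\eth,M]=\gamma\zeta'\Lambda Q+\zeta Q[P_t,\Lambda]Q$ we see that $M$
preserves $\cD$ and
\begin{equation}\label{comm}
\|[\eth,M]\sigma\|\leq c\|M\sigma\|+C\|\sigma\|_{\cD}.
\end{equation}
It follows that $\eta M$ is uniformly bounded on $\cD$. It tends to zero on
smooth spinors, and hence strongly. The trace of $(1-\eta M)\sigma$ is
$Q(\sigma|_Y)$, so $1-\eta M$ maps $\cD$ into $H^1$.

\section{Estimates for the $\dbar$-Neumann problem}\label{s.est}

Let $\cN=\{\sigma\in\cD:\sigma_\nu=0\}$. Since $M$ preserves $\cN$, the subspace
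$\cN\cap H^1$ is dense in $\cN$. By~\eqref{green}, the restriction $\eth_{\cN}$ of
$\eth$ to $\cN$ is self adjoint. A spinor in $\cD$ with $\sigma_\nu\in H^{\ha}$
lies in $\cN+H^1$, so~\eqref{green} holds for any two such spinors. We set
\[
\cK=\ker\eth_{\cN},\qquad\cH=\tau\cK^{\ev},\qquad\cK_0=\cK^{\ev}\cap\ker\tau,
\]
and $\chi'(X_+)=\dim\cK_0-\dim\cK^{\od}$ when both dimensions are finite.

In the integrable case $\eth_{\cN}$ is the sum of the maximal $\dbar$ and its
Hilbert space adjoint, because that sum is a self adjoint extension of
$\eth|_{\cN\cap H^1}$. Thus $\cN$ and $\cK$ split according to degree, and
$\cK_0\oplus\cK^{\od}$ consists of the harmonic forms of positive degree. If the
groups $H^{0,q}$, $q\geq1$, are finite dimensional, then $\chi'$ is the number
in~\eqref{F1}. The space $\cH$ consists of the boundary values of
$L^2$-holomorphic sections. It is closed in $H^{-\ha}$ by
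Lemma~\ref{l.trace}(b).

Consider the estimate
\begin{equation}\label{B}
\|\sigma-\sigma^0\|\leq\epsilon\|\sigma\|_{\cD}+C\|\sigma\|_{H^{-1}}
\quad\text{for $\sigma\in\cN$ supported in the collar.}\tag{B}
\end{equation}
We say that \eqref{B} \emph{holds} if it is true, with some $C$, for the single
value $\epsilon=1/(100c)$. We say that \emph{compactness holds} if it is true
for every $\epsilon>0$. In the integrable case compactness means that the
$\dbar$-Neumann Laplacian has compact resolvent in each positive degree.
Equivalently, the cohomology is finite dimensional in those degrees and $\dbar$
has compact solution operators on its range. This condition does not depend on
the metrics.

\begin{lemma}\label{l.B}
Suppose that \eqref{B} holds. Then $\eth_{\cN}$ has closed range, $\cK_0$ and
$\cK^{\od}$ are finite dimensional, and $\cH$ is closed in $H^{-\ha}$. A weakly
null sequence of unit vectors $h_j\in\cK^{\ev}$ satisfies
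\begin{equation}\label{low}
\liminf|\tau h_j|_{-\ha}\geq1.
\end{equation}
For $h\in\cK$, and for $v\in\cN$ with $v^0=0$ on the collar, we have
\begin{equation}\label{Mh}
\|Mh\|\leq2\|Mh^0\|+C\|h\|,\qquad
\|Mv\|\leq2\epsilon\|M\eth v\|+C\|v\|_{\cD}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\sigma_j\in\cN$ be weakly null, with $\|\sigma_j\|=1$ and
$\eth\sigma_j\to0$. Applying \eqref{B} to $\zeta\sigma_j$ and using
Lemma~\ref{l.trace}(b), we find
$\liminf|\tau\sigma_j|_{-\ha}\geq\sqrt2(1-\epsilon)\geq1$. This
proves~\eqref{low}, so $\tau|_{\cK^{\ev}}$ has closed range and finite dimensional
kernel. It also shows that no such sequence consists of odd spinors. Hence
$\eth_{\cN}^{\od}$ has closed range and finite dimensional kernel, and its
adjoint $\eth_{\cN}^{\ev}$ has closed range. Finally, \eqref{B} for $M\sigma$
and~\eqref{comm} give
\[
\|M(\sigma-\sigma^0)\|\leq\epsilon\|M\eth\sigma\|+2c\epsilon\|M\sigma\|
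+C\|\sigma\|_{\cD},
\]
which implies both inequalities in~\eqref{Mh}.
\end{proof}

By~\eqref{Mh}, \eqref{int} and Lemma~\ref{l.trace}, we also have
\begin{equation}\label{hreg}
h\in\cK,\quad\tau h\in H^{s-\ha}\quad\Longrightarrow\quad h\in H^s
\qquad(0<s\leq1).
\end{equation}

\begin{lemma}\label{l.sol}
Suppose that \eqref{B} holds. Let $r\in\cN$ be $L^2$-orthogonal to $\cK$. Put
$f=\eth r$, and write $r=\eth v$ with $v\in\cN$ orthogonal to $\cK$. Assume that
$v^0=0$, as is the case when $r$ is even. Then
\begin{equation}\label{sol}
\|\zeta\Lambda r\|\leq5\epsilon\|\zeta\Lambda f\|+C\|f\|.
\end{equation}
If $r$ is even and $\cN^{\od}\subset H^s$, where $0<s<1$, then $r\in H^s$.
\end{lemma}
\begin{proof}
The range of $\eth_{\cN}$ is closed, so $\|r\|_{\cD}+\|v\|_{\cD}\leq C\|f\|$.
Since $Mr$ and $Mv$ lie in $\cN$,
\[
\|Mr\|^2=\langle Mf,Mv\rangle+\langle[\eth,M]r,Mv\rangle
-\langle Mr,[\eth,M]v\rangle.
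\]
By~\eqref{Mh} we have $\|Mv\|\leq2\epsilon\|Mr\|+C\|f\|$. Together
with~\eqref{comm}, this bounds the last two terms by
$4c\epsilon\|Mr\|^2+C\|f\|(\|Mr\|+\|f\|)$. Therefore
\begin{equation}\label{Mr}
\|Mr\|^2\leq2|\langle Mf,Mv\rangle|+C\|f\|^2.
\end{equation}
Using the bound for $Mv$ once more gives $\|Mr\|\leq5\epsilon\|Mf\|+C\|f\|$, and
we let $\eta\to0$.

If $\cN^{\od}\subset H^s$, then the closed graph theorem gives
$\|\Lambda^sMv\|\leq C\|Mv\|_{\cD}\leq C(\|Mr\|+\|f\|)$. So~\eqref{Mr} yields
$\|Mr\|\leq C(\|\Lambda^{-s}Mf\|+\|f\|)$. By~\eqref{int},
$\|\zeta\Lambda^sr\|\leq C\|f\|$.
\end{proof}

\section{The modified $\dbar$-Neumann condition on an arbitrary boundary}
\label{s.any}

Let $A$ be a closed subspace of $H^{-\ha}(Y;V)$, and put $A^s=A\cap H^s$. Let
$\cS_A$ be the orthogonal projector of $L^2$ onto $A^0$, extended by zero to
forms of positive degree, and let
\[
\cR_A(\sigma_b,\sigma_\nu)=(\cS_A\sigma_b,(\Id-\cS_A)\sigma_\nu).
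\]
We denote by $(\eth_+,\cR_A)$ the graph closure of $\eth$ on the $H^1$-spinors
whose traces are annihilated by $\cR_A$. If $\cS_A$ preserves $H^{\ha}$ and
$\cC^\infty$, as it does in~\cite{E1}, then smooth spinors give the same closure.
For $A=\cH$ we write $\cS$ and $\cR_+$.

The $L^2(Y)$-pairing defines a map into the antidual of $A^{\ha}$,
\[
\cT_A:\cH\longrightarrow(A^{\ha})^*,
\]
and we put $\cT=\cT_{\cH}$. We call $A$ \emph{regular} if $\sigma\in\cD$ and
$\sigma_\nu\in A$ imply $\sigma_\nu\in H^{\ha}$. The statement $\sigma_\nu\in A$
includes the vanishing of the components of positive degree.

\begin{proposition}\label{p.gen}
Suppose that we are in the integrable case, or that \eqref{B} holds.
\begin{enumerate}
\item[(a)] Assume that
\begin{equation}\label{nu}
|\sigma_\nu|_{\ha}\leq C\|\sigma\|_{\cD}\quad
\text{for odd $\sigma\in H^1$ with $\sigma_\nu\in A$.}
\end{equation}
Then $(\eth_+^{\od},\cR_A^{\od})$ is Fredholm if and only if $\eth_{\cN}$ has
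closed range, $\cK_0\oplus\cK^{\od}$ is finite dimensional, and $\cT_A$ is
Fredholm. Its index is then $-\chi'(X_+)-\Ind\cT_A$.
\item[(b)] If $A$ is regular, then \eqref{nu} holds and $(\eth_+,\cR_A)$ is self
adjoint, with domain
\begin{equation}\label{dom}
\{\sigma\in\cD:\ \sigma_\nu\in A,\ \tau\sigma\perp A^{\ha}\}.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Define $\tau_A:\cN^{\ev}\to(A^{\ha})^*$ by
$u\mapsto\langle\tau u,\cdot\rangle_Y$. By~\eqref{green}, the adjoint $D$ of
$(\eth_+^{\od},\cR_A^{\od})$ is the restriction of $\eth$ to $\ker\tau_A$.

We claim that $\tau_A$ is onto. Its adjoint sends $a\in A^{\ha}$ to the spinor
$w\in\cN^{\ev}$ such that
\[
\langle\tau u,a\rangle_Y=\langle u,w\rangle+\langle\eth u,\eth w\rangle
\quad\text{for all }u\in\cN^{\ev}.
\]
Then $\sigma=\eth w$ satisfies $\eth\sigma=-w$, and $\sigma_\nu=a$
by~\eqref{green}. The estimate~\eqref{nu} applies to $\sigma$, because
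$\cN\cap H^1$ is dense in $\cN$. Thus $|a|_{\ha}\leq C\|w\|_{\cD}$, which proves
the claim. The snake lemma now gives an exact sequence, with algebraic
cokernels,
\[
0\to\ker D\to\cK^{\ev}\xrightarrow{\ \tau_A\ }(A^{\ha})^*\to\coker D\to
\coker\eth_{\cN}^{\ev}\to0.
\]
Since $\cK^{\ev}/\cK_0\simeq\cH$, this proves (a).

(b) The closed graph theorem gives~\eqref{nu}. Let $D_0$ be $\eth$ on the
$H^1$-spinors satisfying the boundary condition, and let $D_1$ be $\eth$
on~\eqref{dom}. Then $D_0\subset D_1$. If $\sigma\in\Dom D_0^*$,
then~\eqref{green} shows that $\tau\sigma\perp A^{\ha}$, and that $\sigma_\nu$
annihilates every element of $H^{\ha}$ that annihilates $A$. As $A$ is closed,
$D_0^*\subset D_1$. By regularity, \eqref{green} applies to any two elements
of~\eqref{dom}, so $D_1$ is symmetric. Hence
$D_0^*\subset D_1\subset D_1^*\subset D_0^*$. So $D_1$ is self adjoint and is the
closure of $D_0$.
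\end{proof}

\begin{lemma}\label{l.reg}
In the integrable case, and also whenever \eqref{B} holds, $\cH$ is regular.
\end{lemma}
\begin{proof}
Let $\sigma\in\cD$ and $\sigma_\nu=a=\tau h$, with $h\in\cK^{\ev}$. In the
integrable case we choose $h$ of degree zero, so the first inequality
in~\eqref{Mh} is true in both cases. The spinor $u=(1-\eta M)Mh$ lies in
$\cN\cap H^1$, and $\tau u=\Lambda Q^2a$. By~\eqref{comm}, \eqref{Mh}
and~\eqref{dec},
\[
\|u\|_{\cD}\leq C\|Mh\|_{\cD}\leq C(\|Mh^0\|+\|h\|)\leq C(|Qa|_{\ha}+\|h\|).
\]
Green's formula gives
$|Qa|_{\ha}^2=\langle\tau u,a\rangle_Y\leq\|u\|_{\cD}\|\sigma\|_{\cD}$. Thus
$|Qa|_{\ha}$ stays bounded as $\eta\to0$, and $a\in H^{\ha}$.
\end{proof}

\begin{theorem}\label{t.any}
In the integrable case, with no assumption on the Levi form, $(\eth_+,\cR_+)$ is
self adjoint. It is Fredholm if and only if $H^{0,q}(X_+;V)$ is finite
dimensional for all $q\geq1$ and $\cT$ is Fredholm. In that case
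\[
\Ind(\eth_+^{\ev},\cR_+^{\ev})=\chi'(X_+)+\dim\ker\cT.
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l.reg} and Proposition~\ref{p.gen}. The groups $H^{0,q}$,
$q\geq1$, are finite dimensional exactly when $\eth_{\cN}$ has closed range and
$\cK_0\oplus\cK^{\od}$ is finite dimensional. An element of $\cH^{\ha}$ that
annihilates $\cH$ is orthogonal to itself. So $\cT$ has dense range, and it is
onto if it is Fredholm.
\end{proof}

\section{The Szeg\H o projector and the Agranovich-Dynin formula}\label{s.AD}

We now show that \eqref{B} makes the correction term vanish. Related Sobolev
estimates for Szeg\H o projectors are due to Boas~\cite{Bo} and, with microlocal
weights, to Harrington and Raich~\cite{HR}.

\begin{proposition}\label{p.iso}
If \eqref{B} holds, then $\cT$ is an isomorphism. Whenever $\cT$ is an
isomorphism, $\cS$ is bounded on $H^s(Y)$ for $|s|\leq\ha$, with range $\cH^s$.
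\end{proposition}
\begin{proof}
For $h\in\cK^{\ev}$ let $w=\zeta\Lambda^{-1}h$. Then
\[
f=\eth w=\gamma\zeta'\Lambda^{-1}h-\Lambda^{-1}[P_t,\Lambda]w,
\]
and $w$ has trace in $H^{\ha}$. So $h\mapsto w$ is bounded into $\cN\cap H^1$.
With $e(h)=\|w\|+\|\zeta'h\|$, the estimate~\eqref{c} gives
\[
\|f\|\leq Ce(h),\qquad\|\Lambda f\|\leq c\|h\|+Ce(h).
\]
Let $\Phi h$ be the $L^2$-orthogonal projection of $w$ to $\cK^{\ev}$, and let
$r=w-\Phi h$. By~\eqref{sol} and Lemma~\ref{l.trace}(a),
\[
|\tau r|_{\ha}\leq10c\epsilon\|h\|+Ce(h)=\tfrac1{10}\|h\|+Ce(h).
\]
In particular $\tau\Phi$ is bounded from $\cK^{\ev}$ to $\cH^{\ha}$. We can
therefore define a bounded operator $G$ on $\cK^{\ev}$ by
$\langle Gh,g\rangle=\langle\tau\Phi h,\tau g\rangle_Y$. It satisfies
\[
\langle Gh,h\rangle=|\tau h|_{-\ha}^2-\langle\tau r,\tau h\rangle_Y.
\]
If $h_j$ is a weakly null sequence of unit vectors, then $e(h_j)\to0$ by
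Rellich's lemma, and~\eqref{low} gives
$\liminf\Re\langle Gh_j,h_j\rangle\geq\frac9{10}$. Each convex combination of $G$
and $\Id$ therefore has closed range and finite dimensional kernel. Hence $G$ is
Fredholm of index zero.

The map $\Phi$ is injective. Indeed, if
$\langle\Phi h,h\rangle=\langle\zeta\Lambda^{-1}h,h\rangle$ vanishes, then $h=0$
near $Y$, and so everywhere by unique continuation. If $Gh=0$, then the choice
$g=\Phi h$ shows that $\Phi h\in\cK_0$. Thus $\dim\ker G\leq\dim\cK_0$. On the
other hand $\Im G\subset\cK_0^\perp$. Since the index is zero,
$\Im G=\cK_0^\perp$. This says that each element of $\cH^*$ is given by pairing
with an element of $\cH^{\ha}$. So the injective map $\cT^*$ is onto, and $\cT$
is an isomorphism.

Suppose that $\cT$ is an isomorphism, and let $f\in H^{\ha}$. There is a unique
$a\in\cH^{\ha}$ with $f-a\perp\cH$, and $|a|_{\ha}\leq C|f|_{\ha}$. As
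$\cH^{\ha}\subset\cH^0\subset\cH$, we have $a=\cS f$. Thus $\cS$ is bounded on
$H^{\ha}$, and its kernel there is the annihilator of $\cH$. By duality it is
bounded on $H^{-\ha}$ with range $\cH$. Interpolation completes the proof.
\end{proof}

Assume \eqref{B}. We call an orthogonal projector $\cS'$ on $L^2(Y;V)$
\emph{admissible} if it is bounded on $H^{\ha}$ and the maps
$\cS':\cS H^s\to\cS'H^s$, for $|s|\leq\ha$, are Fredholm with a common index
$\Rind(\cS,\cS')$. This notion is modeled on the tame pairs of~\cite{E3}. In the
integrable, strictly pseudoconvex case every generalized Szeg\H o projector is
admissible, since there is a parametrix of order zero in the Heisenberg
calculus~\cite{EM}. Weakly pseudoconvex examples are given in
Section~\ref{s.AW}.

As $s$ decreases the kernels of these maps can only grow and, by density, the
cokernels can only shrink. Since the index is constant, neither changes. Hence,
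for $|s|\leq\ha$,
\begin{equation}\label{tame}
a\in\cH,\quad\cS'a\in H^s\quad\Longrightarrow\quad a\in H^s.
\end{equation}
The adjoint maps $\cS:\cS'H^s\to\cS H^s$ have the same property.

\begin{theorem}\label{t.AD}
Suppose that \eqref{B} holds and that $\cS'$ is admissible. Then
$(\eth_+,\cR_+')$ is self adjoint and Fredholm, and
\[
\Ind(\eth_+^{\ev},\cR_+^{\prime\ev})=\chi'(X_+)+\Rind(\cS,\cS').
\]
In particular \eqref{F1} and \eqref{F2} hold. If compactness holds, then the
resolvent is compact. If $\cN^{\od}\subset H^s$, where $0<s<1$, then
$\|\sigma\|_{H^s}\leq C(\|\eth\sigma\|+\|\sigma\|)$ on the whole domain.
\end{theorem}
\begin{proof}
Let $A=\cS'H^{-\ha}$, so that $\cS_A=\cS'$. Suppose that $\sigma\in\cD$ and
$a=\sigma_\nu\in A$. For a smooth section $f$, choose $g\in\cK^{\ev}$ with
$\tau g=\cS f$ and $\|g\|\leq C|f|_{-\ha}$. By~\eqref{hreg} we have $g\in H^1$,
and~\eqref{green} gives
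\[
|\langle f,\cS a\rangle_Y|=|\langle g,\eth\sigma\rangle|
\leq C|f|_{-\ha}\|\eth\sigma\|.
\]
So $\cS a\in H^{\ha}$, and $a\in H^{\ha}$ by the adjoint form of~\eqref{tame}.
Thus $A$ is regular. Under the identification $(A^{\ha})^*=A$, the map $\cT_A$ is
$\cS':\cH\to A$. The first assertions now follow from Proposition~\ref{p.gen}
and Lemma~\ref{l.B}.

An odd spinor in the domain splits continuously into an element of $\cN^{\od}$
and an $H^1$-extension of $\dbar\rho\wedge\sigma_\nu$. This proves the last two
assertions for odd spinors. Write an even spinor in the domain as $\sigma=h+r$,
with $h\in\cK^{\ev}$ and $r=\eth v$ as in Lemma~\ref{l.sol}. The boundary
condition is
\begin{equation}\label{hr}
\cS'\tau h=-\cS'\tau r.
\end{equation}
Suppose that compactness holds and that $\sigma_j\to0$ weakly in $\cD$. Then
$v_j\to0$ in $L^2$, so $\|r_j\|^2=\langle\eth\sigma_j,v_j\rangle\to0$. By
Lemma~\ref{l.trace}(b) and~\eqref{hr}, $\cS'\tau h_j\to0$ in $H^{-\ha}$. Since
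$\cS'\tau:\cK^{\ev}\to A$ is Fredholm and $h_j$ is weakly null, $h_j\to0$. Hence
the resolvent is compact. If $\cN^{\od}\subset H^s$, then $r\in H^s$ by
Lemma~\ref{l.sol}, and $h\in H^s$ by \eqref{hr}, \eqref{tame} and~\eqref{hreg}.
The estimate follows from the closed graph theorem.
\end{proof}

\section{Gluing formul\ae}\label{s.glue}

The first two results of this section apply to any formally self adjoint,
parity reversing operator of Dirac type. They make no use of an almost complex
structure, and neither does Lemma~\ref{l.trace} when $\sigma'=\sigma$. Let
$\eth_{\mathrm{APS}}$ be the realization with boundary condition
$\Pi_+(\sigma|_Y)=0$.

\begin{lemma}\label{l.APS}
Consider spinors of one parity. Let $B\subset\check H_+$ be a closed subspace
whose inclusion into $H^{-\ha}$ is compact. Then $\eth_B$ and
$\Pi_-:B\to\Pi_-H^{\ha}$ have closed ranges and finite dimensional kernels, and
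\[
\Ind\eth_B=\Ind\eth_{\mathrm{APS}}+\Ind(\Pi_-|_B)
\quad\text{in }\mathbb Z\cup\{-\infty\}.
\]
\end{lemma}
\begin{proof}
The map $\Pi_+:B\to\check H_+$ is compact. So $\Pi_-|_B$ is a compact
perturbation of a closed embedding, which gives the assertion about it. Since
the trace is onto, the map
\[
\cD\oplus B\to L^2\oplus\check H_+,\qquad
(\sigma,b)\mapsto(\eth\sigma,\sigma|_Y-b),
\]
has kernel and cokernel isomorphic to those of $\eth_B$. Up to a compact
operator it equals
$(\sigma,b)\mapsto(\eth\sigma,\Pi_+\sigma|_Y,\Pi_-\sigma|_Y-\Pi_-b)$. This map is
triangular. One diagonal entry is $-\Pi_-|_B$. The other is
$\sigma\mapsto(\eth\sigma,\Pi_+\sigma|_Y)$, which is Fredholm with the index of
$\eth_{\mathrm{APS}}$.
\end{proof}

Now let $Y$ divide a closed manifold $X$ into $X_+$ and $X_-$, with $\eth$ defined
on $X$. The space of traces for $X_-$ is $\check H_-$.

\begin{theorem}\label{t.glue}
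Let $B=B^{\ev}\oplus B^{\od}\subset\check H_+$ define a self adjoint realization
$\eth_{+,B}$ on $X_+$. Then $\eth_{-,B^\perp}$ is self adjoint on $X_-$. It has
compact resolvent, or domain contained in $H^s$ with $0<s\leq1$, if and only if
$\eth_{+,B}$ has the same property. If the resolvents are compact, then
\[
\Ind(\eth_X^{\ev})=\Ind(\eth^{\ev}_{+,B})+\Ind(\eth^{\ev}_{-,B^\perp}).
\]
\end{theorem}
\begin{proof}
Self adjointness means that $B^\perp=\gamma B$, and this condition is symmetric
in $B$ and $B^\perp$. By Lemma~\ref{l.trace}, the resolvent is compact if and
only if $B\to H^{-\ha}$ is compact, and the domain lies in $H^s$ if and only if
$B\subset H^{s-\ha}$. Both properties are preserved by $\gamma$.

Restrict to even spinors, and apply Lemma~\ref{l.APS} on both sides. On $X_-$
the roles of $\Pi_+$ and $\Pi_-$ are exchanged. The two Atiyah-Patodi-Singer
indices add up to $\Ind(\eth_X^{\ev})$, by the elliptic splitting
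theorem~\cite[Theorem 8.17]{BB1}. The annihilator of $\Pi_-B$ in
$\Pi_-H^{-\ha}$ is $B^\perp\cap\ker\Pi_+$. The annihilator of $\Pi_+B^\perp$ in
$\Pi_+H^{-\ha}$ is $B\cap\ker\Pi_-$. Hence
$\Ind(\Pi_-|_B)+\Ind(\Pi_+|_{B^\perp})=0$.
\end{proof}

We have $\gamma\cR_A\gamma^{-1}=\Id-\cR_A$. So if $B$ is the space of traces for
$(\eth_+,\cR_A)$, then $\gamma B$ is the space of traces for
$(\eth_-,\Id-\cR_A)$, which is again defined as a closure from $H^1$.

\begin{corollary}\label{c.glue}
If compactness holds on $X_+$ and $\cS'$ is admissible, then
$(\eth_-,\Id-\cR_+')$ is self adjoint with compact resolvent, and
\[
\Ind(\eth_-^{\ev},\Id-\cR_+^{\prime\ev})
=\Ind(\eth_X^{\ev})-\chi'(X_+)-\Rind(\cS,\cS').
\]
Thus \eqref{F3} holds with $\cR_+$ replaced by $\cR_+'$.
\end{corollary}

When the resolvent is not compact, we use a long exact sequence instead.

\begin{theorem}\label{t.les}
Let $X$ be a compact complex manifold, $V\to X$ a holomorphic bundle and
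$\eth=\dbar+\dbar^*$. If \eqref{B} holds on $X_+$, then $(\eth_-,\Id-\cR_+)$ is
self adjoint and Fredholm, and \eqref{F3} holds.
\end{theorem}
\begin{proof}
Self adjointness follows from Theorems~\ref{t.any} and~\ref{t.glue}. Let $\cC^q$
be the $L^2$-domain of $\dbar$ on $(0,q)$-forms on $X$. Then $\cC^0=H^1$, and
$\cC^q=H^1+\dbar H^1$ by the Hodge decomposition on $X$. Consider the subcomplex
\[
\cC_-^0=\{u\in\cC^0:\dbar u=0\text{ on }X_+\},\qquad
\cC_-^q=\{u\in\cC^q:u=0\text{ on }X_+\}\quad(q\geq1).
\]
Restriction embeds it in $L^2(X_-)$, and we claim that its differential $d$ is
then a closed operator. This is clear for $q\geq1$. By Green's formula, $\cC_-^0$
corresponds to the sections $u\in L^2(X_-)$ with $\dbar u\in L^2$ and
$u|_Y\in\cH$, and this is a closed condition. Thus we have a Hilbert
complex~\cite{BL}, and $d+d^*$ is self adjoint.

An $H^1$-form on $X_-$ satisfying the condition $\Id-\cR_+$ has
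$\sigma_b\in\cH$, so it lies in $\Dom d$. Its part of degree one has
$\sigma_\nu\perp\cH^0$, and lies in $\Dom d^*$ by Green's formula. Its parts of
higher degree also lie in $\Dom d^*$, as one sees by extending them to $X$ and
integrating by parts there. So $d+d^*$ extends the self adjoint operator
$(\eth_-,\Id-\cR_+)$, and the two are equal.

Clearly $H^0(\cC/\cC_-)=0$. For $q\geq1$, consider the restriction map
$H^q(\cC/\cC_-)\to H^{0,q}(X_+;V)$. It is onto, because harmonic forms of
positive degree lie in $H^1(X_+)$ by~\eqref{Mh}, and so extend to $X$. It is also
injective. Indeed, each class is represented by a form $f\in H^1(X_+)$, and if
$f$ is $L^2$-exact then its minimal primitive lies in $H^1(X_+)$
by~\eqref{sol}. The long exact sequence of the pair $(\cC,\cC_-)$ now shows that
$\cC_-$ has finite dimensional cohomology, with Euler characteristic
$\Ind(\eth_X^{\ev})-\chi'(X_+)$. Hence $d+d^*$ is Fredholm and its even part has
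this index. Theorem~\ref{t.AD} completes the proof.
\end{proof}

\section{Weakly pseudoconvex manifolds}\label{s.geo}

In this section we are in the integrable case. Assertions about~\eqref{F3}
assume that the manifold and bundles extend to a compact complex manifold $X$.

\begin{theorem}\label{t.ft}
Let $Y$ be an arbitrary smooth boundary.
\begin{enumerate}
\item[(a)] The operator $(\eth_+,\cR_+)$ has compact resolvent if and only if the
$\dbar$-Neumann Laplacian has compact resolvent in all positive degrees. In that
case $Y$ is pseudoconvex, \eqref{F1} holds, and \eqref{F2} and \eqref{F3} hold
for every admissible projector.
\item[(b)] Let $0<s<1$. The domain of $(\eth_+,\cR_+)$ lies in $H^s$ if and only
if the $\dbar$-Neumann problem satisfies a subelliptic estimate of order $s$ in
all positive degrees. The domains of $(\eth_+,\cR_+')$ and
$(\eth_-,\Id-\cR_+')$ then lie in $H^s$ for every admissible $\cS'$.
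\item[(c)] The conditions in (b) hold for some $s>0$ if and only if $Y$ is
pseudoconvex and of finite D'Angelo type.
\end{enumerate}
\end{theorem}
\begin{proof}
By~\eqref{dom}, the domain contains all forms of positive degree in $\cN$. This
gives necessity in (a) and (b). The other assertions of (a) and (b), except
pseudoconvexity, follow from Theorems~\ref{t.AD} and~\ref{t.glue}.

For pseudoconvexity we use a Toeplitz index, in the spirit of~\cite{BDT}.
Suppose that compactness holds and that the Levi form has a negative eigenvalue
at $p\in Y$. By Levi's theorem, all holomorphic sections on $X_+$ extend to a
fixed neighborhood of $p$. Choose a smooth map $u:Y\to U(n)$ which equals $\Id$
outside a small ball in this neighborhood and represents a generator of
$\pi_{2n-1}(U(n))$. Replace $V$ by $V\otimes\bbC^n$ and put $\cS'=u\cS u^*$. On
$\cH^s$ we have $u^*\cS'=\Id+\cS(u^*-\Id)$. The last term is compact, because
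$u^*-\Id$ maps $\cH$ to smooth sections. So $\cS'$ is admissible with relative
index zero. By Theorem~\ref{t.AD}, $\cR_+$ and $\cR_+'$ give the same index.

On the other hand, if $B$ is the space of even traces for $\cR_+$, then $uB$ is
the one for $\cR_+'$. The operator $\Pi_-u\Pi_+$ has order $-1$, so it is compact
from $B$ to $H^{\ha}$. By Lemma~\ref{l.APS}, the two indices differ by the index
of the Toeplitz operator $\Pi_-u\Pi_-$. By the Atiyah-Singer theorem this is
$\pm\operatorname{rank}V$, for the original $V$. This is a contradiction.

Part (c) now follows from Catlin's theorems~\cite{Ca1,Ca2}: a pseudoconvex
boundary admits subelliptic estimates in all positive degrees if and only if it
has finite D'Angelo type. These estimates are local, and they do not depend on
the metric~\cite{CS}.
\end{proof}

\begin{remark}
For a non-K\"ahler metric the geometric $\spnc$ Dirac operator differs from
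$\dbar+\dbar^*$ by a bounded operator. This does not affect the domains or, when
the resolvent is compact, the indices. So Theorem~\ref{t.ft} holds for it too.
\end{remark}

\begin{theorem}\label{t.twist}
Let $Y$ be pseudoconvex, and let $L$ be a Hermitian holomorphic line bundle with
positive curvature near $Y$. For all large $k$, the operators $(\eth_+,\cR_+)$
and $(\eth_-,\Id-\cR_+)$ with coefficients in $V\otimes L^k$ are self adjoint and
Fredholm. The formul\ae\ \eqref{F1} and \eqref{F3} hold, and \eqref{F2} holds for
every admissible $\cS'$.
\end{theorem}
\begin{proof}
Choose the collar so that the curvature is positive on its closure. We use the
standard consequence of the Bochner-Kodaira formula with boundary
term~\cite[Theorem 1.4.21]{MM}. There is a constant $C_0$ such that
$k\|\sigma\|^2\leq C_0\|\eth\sigma\|^2$ for all large $k$ and all $\sigma\in\cN$ of
positive degree supported in the collar. Since $\|\eth\sigma\|^2$ splits according
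to degree on $\cN$, the estimate \eqref{B} is true with $\epsilon=(C_0/k)^{1/2}$.
The constant $c$ is independent of $k$, so \eqref{B} holds for large $k$. Apply
Theorems~\ref{t.AD} and~\ref{t.les}.
\end{proof}

In a projective manifold we can take $L$ ample, and the theorem then includes
Levi flat boundaries. In a Stein manifold we can take $L$ trivial, with the
metric $e^{-\varphi}$ for a strictly plurisubharmonic $\varphi$. The twist then
changes only the metric on $V$.

\section{The worm domains}\label{s.worm}

We now show that this change of metric can be necessary. Let $\beta\geq0$ be a
smooth, even, convex function that vanishes exactly on $[-\mu,\mu]$. Put
$x=\log|z_2|^2$. The worm domain of Diederich and Forn\ae ss~\cite{DF},
\[
W=\{\rho<0\}\subset\bbC^2,\qquad\rho=|z_1-e^{ix}|^2-1+\beta(x),
\]
is smooth, bounded and pseudoconvex. We give it the Euclidean metric and take
$V$ trivial. The exponent $\pi/2\mu$ below is the one found by
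Barrett~\cite{Ba} for the Bergman projector. Irregularity of Szeg\H o projectors
is proved for nonsmooth model worms in~\cite{MP}, and $L^p$-irregularity for
smooth worms is announced in~\cite{LS}.

\begin{theorem}\label{t.worm}
If $\mu\geq\pi$, then $(\eth_+,\cR_+)$ is not Fredholm on $W$, and $\cS$ is
unbounded on $H^{\pi/2\mu}(Y)$.
\end{theorem}
\begin{proof}
Let $s=\pi/2\mu\leq\ha$ and $a=\ha-s$. Write $z_2=e^{x/2+i\theta}$ and
$z_1=we^{ix}$, with $w=re^{i\psi}$. On $W$ we have $|\psi|<\pi/2$ and
\[
|\rho|=2r\cos\psi-r^2-\beta(x)\leq2r.
\]
The operators $\cS$ and $\cT$ commute with rotations in $\theta$. If $\cT$ were
Fredholm, it would be an isomorphism on all but finitely many Fourier modes
$e^{ik\theta}$. By the last part of the proof of Proposition~\ref{p.iso}, $\cS$
would then be bounded on those modes of $H^{\pm s}$. In view of
Theorem~\ref{t.any}, it suffices to show that $\cS$ is unbounded on the $k$th mode
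of $H^{-s}$ for every $k\geq0$.

For harmonic functions we have the standard estimates
\begin{equation}\label{wt}
\||\rho|^{-a}g\|\leq C|g|_{-s},\qquad|h|_s\asymp\|h\|+\||\rho|^a\nabla h\|.
\end{equation}
The first is Hardy's inequality in $H^a(W)$. The second is the description of
the harmonic functions in $H^{1-a}(W)$, see~\cite[Section 4]{JK}.

The powers $z_1^\alpha=w^\alpha e^{i\alpha x}$ are holomorphic on $W$. For small
$\delta>0$ set
\[
\alpha=-1-a+\tfrac i2(k+1)+\delta,\qquad h=z_2^kz_1^{\alpha+1},\qquad
F=e^{ix}z_2^kz_1^\alpha.
\]
Fix $0<\psi_0<\pi/2$ and let
$\Gamma=\{|x|\leq\mu,\ |\psi|\leq\psi_0,\ 0<r\leq\cos\psi_0\}\subset W$. On
$\Gamma$ we have $|\rho|\asymp r$. So~\eqref{wt} gives
$|h|_s\asymp\delta^{-1/2}$. We claim that, as $\delta\to0$,
\begin{equation}\label{small}
|\langle g,h\rangle_Y|\leq o(\delta^{-1/2})\,|g|_{-s}\quad
\text{uniformly for }g\in\cH^0.
\end{equation}
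This will finish the proof. Indeed, if $\cS$ were bounded on the $k$th mode of
$H^{-s}$, then taking $g=\cS f$, with $f$ smooth and in that mode, would give
$|h|_s=o(\delta^{-1/2})$.

Choose $b_j\in\cC^\infty(\overline W)$ equal to $4\rho_{\bar z_j}/|d\rho|$ near
$Y$. Stokes' theorem on the sublevel sets of $\rho$ gives
\[
\int_Yg\bar h\,dS=\int_Wg\,\overline{\textstyle\sum_j\pa_{z_j}(b_jh)}\,dV.
\]
At the points of $\overline W$ where $z_1=0$ we have $b_1=-2e^{ix}$. Also
$|h|+|\pa_{z_2}h|\leq Cr^{-a}$. Hence $\sum_j\pa_{z_j}(b_jh)+2(\alpha+1)F$ is
$o(\delta^{-1/2})$ in the norm $\||\rho|^a\cdot\|$. Since $2r\geq\beta(x)$ on $W$,
dominated convergence gives
\[
\limsup_{\delta\to0}\ \delta\int_{W\setminus\Gamma}|\rho|^{2a}|F|^2dV
\leq C(\tfrac\pi2-\psi_0),
\]
with $C$ independent of $\psi_0$. It is therefore enough to prove, for each fixed
$\psi_0$, that
\begin{equation}\label{Gam}
\Bigl|\int_\Gamma g\bar F\,dV\Bigr|\leq o(\delta^{-1/2})\,\||\rho|^{-a}g\|.
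\end{equation}

Put $E=\overline{w^\alpha}e^{-ik\theta}$, $m(x)=e^{(\ha+ia)x}$ and
$d\omega=r\,dr\,d\psi\,dx\,d\theta$. Then
$\bar F\,dV=\ha e^{-i\delta x}mE\,d\omega$. Since $1-2a=2s$ and $2s\mu=\pi$, the
function $p=\frac i{2s}(1+e^{2isx})m$ satisfies
\[
p'-\bigl(\tfrac12+i(1-a)\bigr)p=m,\qquad p(\pm\mu)=0.
\]
The vector field $\cL=\pa_x-ir\pa_r+\frac i2\pa_\theta$ annihilates holomorphic
functions. Its transpose with respect to $d\omega$ is $-(\cL-2i)$. Let $\xi(r)$
be a cutoff equal to $1$ near $0$ and to $0$ near $\cos\psi_0$. Integration by
parts gives
\[
0=\int_\Gamma g\,(\cL-2i)(p\xi E)\,d\omega
=\int_\Gamma g\,(\xi m-i\delta\xi p-ir\xi'p)E\,d\omega.
\]
There is no contribution from $x=\pm\mu$, where $p$ vanishes. The contribution
from $r=r_0$ tends to zero along a sequence $r_0\to0$, because $gE$ is integrable
on $\Gamma$. The factor $\xi m-i\delta\xi p-ir\xi'p$ differs from
$e^{-i\delta x}m$ by $O(\delta+r)$. Since $r^a(\delta+r)E$ is bounded in
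$L^2(\Gamma)$ as $\delta\to0$, this proves~\eqref{Gam}, and
hence~\eqref{small}.
\end{proof}

\begin{remark}
It does not help to start from smooth spinors. Their closure is a symmetric
restriction of $(\eth_+,\cR_+)$, and a self adjoint extension of a symmetric
Fredholm operator is Fredholm.
\end{remark}

\section{The relative index for weakly pseudoconvex surfaces}\label{s.AW}

For strictly pseudoconvex boundaries, the following formula is the
two-dimensional case of the Atiyah-Weinstein formula proved in~\cite{E3}. Here
the plane field need not be a contact structure. We write $\sig$ and $e$ for the
signature and the topological Euler characteristic.

\begin{theorem}\label{t.AW}
Let $X_0,X_1$ be smoothly bounded compact domains in complex surfaces, and
suppose that compactness holds on both. For example, they may be pseudoconvex of
finite type. Suppose that their boundaries are identified with $Y$, in such a
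way that they induce the same orientation and the same oriented field $H$ of
complex tangent planes. Let $\cS_0,\cS_1$ be their Szeg\H o projectors on
functions, for a smooth positive measure on $Y$. Then $\cS_1$ is admissible for
$X_0$, and
\[
\Rind(\cS_0,\cS_1)=\chi'(X_1)-\chi'(X_0)+N,\qquad
N=\frac{\sig X_0-\sig X_1+e(X_0)-e(X_1)}4.
\]
\end{theorem}

We prove this by deforming the almost complex structure while keeping the
projector fixed. Both boundaries are pseudoconvex, by Theorem~\ref{t.ft}. Choose
a vector field $T$ on $Y$ transverse to $H$, and identify collars in $X_0$ and
$X_1$ so that both complex structures take $T$ to $\pa_t$ along $Y$. The complex
structures on an oriented plane form a contractible space. So there is a smooth
path $J_\lambda$, $0\leq\lambda\leq1$, of almost complex structures on $X_0$ with
the following properties: $J_0$ is the given structure, $J_1$ agrees near $Y$
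with the structure of $X_1$, and along $Y$ each $J_\lambda$ preserves $H$ and
takes $T$ to $\pa_t$.

Choose a smooth path of Hermitian metrics which induce the given measure on $Y$,
and for which $T,\pa_t$ are orthonormal and orthogonal to $H$ along $Y$. Extend the
last metric from a neighborhood of $Y$ to $X_1$. Let $\eth_\lambda$ be the
operator $\dbar+\dbar^*$ of $J_\lambda$, and let $\cH_j$ be the space $\cH$ of
$X_j$.

On the collar take an orthonormal frame $L,Z$ of $(1,0)$-vectors for
$J_\lambda$, with $Lt=0$ and $Zt<0$. The field $L$ is defined only up to a phase,
which affects the formul\ae\ below only in terms of order zero. Along $Y$ the
field $Z$ is independent of $\lambda$. An odd spinor is a $(0,1)$-form. Its
components $\sigma_1=\sigma(\bar L)$ and $\sigma_2=\sigma(\bar Z)$ satisfy
$\sigma_2|_Y=\sigma_\nu$ and, modulo terms of order zero,
\begin{equation}\label{loc}
\eth_\lambda\sigma=(-L\sigma_1-Z\sigma_2,\ \bar L\sigma_2-\bar Z\sigma_1).
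\end{equation}
We identify the spinor bundles for different $\lambda$, respecting these
components.

Let $\cV$ be the module of complex vector fields on $X_0$ whose values along $Y$
lie in $(H\otimes\bbC)+\bbC\bar Z$. It is independent of $\lambda$, and on the
collar it is locally generated by $L,\bar L,\bar Z,tZ$. Let $\|\cdot\|_{\cV}$ be
the $L^2$-norm of a section and of its derivatives along a finite set of
generators. Put
\[
\|\sigma\|_{\cW}=\|\sigma\|_{\cV}+\|\zeta\sigma_2\|_{H^1}.
\]
The last step of the next proof adapts an integration by parts used for the
relative index in~\cite{E0}.

\begin{lemma}\label{l.AW}
For each $\lambda$ there is a constant $C$ such that
$\|\sigma\|_{\cW}\leq C(\|\eth_\lambda\sigma\|+\|\sigma\|)$ for all odd
$\sigma\in H^1$ with $\sigma_\nu\in\cH_0$.
\end{lemma}
\begin{proof}
Modulo $\cV$ we have $[L,\bar L]=\ell Z$, where $\ell$ is the Levi form, extended
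to be independent of $t$. Its sign depends only on $H$ and the orientations, so
$\ell\geq0$. For $v\in H^1$ supported in the collar, we integrate by parts first
along the level sets of $t$, and then in the term $\langle\ell Zv,v\rangle$. This
gives
\begin{equation}\label{levi}
\|Lv\|^2-\|\bar Lv\|^2=\int_Y\ell|v|^2+O(\|v\|_{\cV}\|v\|).
\end{equation}

If the lemma is false, there is a sequence, whose index we omit, with
$\|\sigma\|_{\cW}=1$ and $\|\eth_\lambda\sigma\|+\|\sigma\|\to0$. Then $\sigma\to0$
in $H^1$ away from $Y$, so we may assume that $\sigma$ is supported in the
collar. Also $t\sigma\to0$ in $H^1$. Unless stated otherwise, the limits below are
in $L^2$.

Let $h$ be $\zeta$ times the $J_0$-holomorphic extension of $\sigma_\nu$. The
sequence $\sigma_\nu$ is bounded in $H^{\ha}$ and tends to zero in $H^{-\ha}$,
hence in $L^2(Y)$. So $h$ is bounded in $H^1$, while $h\to0$, $\eth_0h\to0$ and
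$t\nabla h\to0$. By~\eqref{levi} for $\lambda=0$, we get $\|h\|_{\cV}\to0$. In
particular $\eth_\lambda h\to0$. The principal part of $\eth_\lambda^2$ is the
scalar Laplacian $\Delta_\lambda$, so $\Delta_\lambda(\sigma_2-h)\to0$ in
$H^{-1}$. Since $\sigma_2-h\in H^1_0$, we conclude that $\sigma_2-h\to0$ in
$H^1$. Put $u=Zh$. Then~\eqref{loc} and~\eqref{levi} give
\begin{equation}\label{three}
L\sigma_1+u\to0,\qquad\bar Z\sigma_1\to0,\qquad
\|\bar L\sigma_1\|\leq\|u\|+o(1).
\end{equation}

Both $u$ and $\eth_0u$ are bounded in $L^2$, because $h$ is bounded in $H^1$ and
holomorphic near $Y$. Hence $t\nabla u$ is bounded as well. The structures $J_0$
and $J_\lambda$ give $H$ the same orientation. So there is a Beltrami coefficient
$\phi$, with $\sup|\phi|<1$, such that $\bar L-\phi L$ has type $(0,1)$ for $J_0$
along $Y$. It follows that $(\bar L-\phi L)u$ is bounded in $L^2$. We pair it with
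$\sigma_1$, which tends to zero, and integrate by parts along the level sets of
$t$:
\[
-\langle u,L\sigma_1\rangle+\langle\phi u,\bar L\sigma_1\rangle\to0.
\]
By~\eqref{three}, $\|u\|^2\leq\sup|\phi|\,\|u\|^2+o(1)$, and so $u\to0$. Thus $h$
and $\sigma_2$ tend to zero in $H^1$, and $\|\sigma_1\|_{\cV}\to0$
by~\eqref{three}. This contradicts $\|\sigma\|_{\cW}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.AW}]
Let $\cW$ be the completion of the space of spinors in Lemma~\ref{l.AW}.
By~\eqref{loc}, the operators $\eth_\lambda:\cW\to L^2$ are bounded and norm
continuous in $\lambda$. By the lemma, $\cW$ is the domain of
$(\eth_\lambda^{\od},\cR^{\od}_{\cH_0})$ for every $\lambda$. Theorem~\ref{t.AD},
applied at $\lambda=0$, shows that $\cW\to L^2$ is compact and that the index
there is $-\chi'(X_0)$. So all the operators are semi-Fredholm, and all have this
index.

Let $B$ be the space of traces of $\cW$ for $\lambda=1$. It is compactly included
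in $H^{-\ha}$, and it is also the space of traces for
$(\eth^{\od},\cR^{\od}_{\cH_0})$ on $X_1$. By Lemma~\ref{l.APS} this last operator
is Fredholm, and the indices on $(X_0,J_1)$ and $X_1$ differ by the difference of
their Atiyah-Patodi-Singer indices. The two manifolds agree near $Y$, so the
boundary terms in the index theorem~\cite{APS} cancel. For even spinors the
difference is therefore that of the integrals of the Todd form
$\frac1{12}(c_1^2+c_2)=\frac14(\frac13p_1+c_2)$. By the signature theorem, Novikov
additivity and the Gauss-Bonnet theorem, it equals $N$. For odd spinors it is
$-N$. Thus the odd index on $X_1$ is $N-\chi'(X_0)$.

Lemma~\ref{l.AW} gives~\eqref{nu} on $X_1$, with $A=\cH_0$. By
Propositions~\ref{p.gen}(a) and~\ref{p.iso}, the map $\cS_0:\cH_1\to\cH_0$ is
Fredholm of index $-j$, where $j=\chi'(X_1)-\chi'(X_0)+N$. Its adjoint
$\cS_1:\cH_0^{\ha}\to\cH_1^{\ha}$ has index $j$. Exchanging $X_0$ and $X_1$ shows
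that $\cS_1:\cH_0^{-\ha}\to\cH_1^{-\ha}$ also has index $j$. As before, these two
maps have the same kernel and a common finite dimensional complement to their
ranges. They therefore have a common parametrix, and the values $|s|<\ha$ follow
by interpolation.
\end{proof}

\begin{remark}
For $\sigma_\nu=0$ the proof of Lemma~\ref{l.AW} does not use integrability. Let
$X_+$ be a $\spnc$ four-manifold as in Section~\ref{s.pre}, with $\ell\geq0$ and
$H$ bracket generating. H\"ormander's estimate for vector fields, on the level
sets of $t$, then gives $\cN^{\od}\subset H^s$ for some $s>0$. The part of degree
two of an element of $\cN$ has zero trace, so it is in $H^1$ near $Y$ by
Lemma~\ref{l.trace}. Hence compactness holds. Theorem~\ref{t.AD} and
Corollary~\ref{c.glue} thus apply to manifolds that are not complex and whose
boundaries are not contact.
\end{remark}

\begin{remark}
The argument for Theorem~\ref{t.AW} depends on the domain $\cW$ being independent
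of $\lambda$, which we have shown only for $n=2$. We do not know whether the
Atiyah-Weinstein formula extends to boundaries of finite type when $n\geq3$.
\end{remark}

\end{document}
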